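\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\kay}{\mathbf{k}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}

\title{An elementary proof that\\ completely parabolic surfaces are Veech}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent We give an elementary proof, without orbit closures, of Gottlieb Fenves's theorem that completely parabolic translation surfaces are Veech.
\end{abstract}

Let $x$ be a translation surface, and let $\Gamma$ be its stabilizer in $G = \SL_2(\R)$, a discrete subgroup. One calls $x$ \textit{Veech} when $G/\Gamma$ has finite volume. A direction is \textit{parabolic} when $x$ splits into cylinders in that direction and the ratios of their moduli are rational. Dehn twists in these cylinders then give a nontrivial unipotent element of $\Gamma$ fixing the direction. The surface is \textit{completely parabolic} when each of its cylinders lies in a parabolic direction.

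Veech \cite{Vee} showed that on a Veech surface the direction of every saddle connection, hence of every cylinder, is parabolic. Building on work of Vorobets \cite{Vor}, Smillie-Weiss \cite{SmiWei} proved a converse assuming a uniform bound on the length ratios of parallel saddle connections. They asked whether complete parabolicity alone is enough \cite[Question 5]{SmiWei2}. Lanneau-Nguyen-Wright \cite{LanNguWri} proved this in non-arithmetic rank-1 orbit closures, and Gottlieb Fenves \cite{Got} recently proved it in general.

\begin{thm}[Gottlieb Fenves]\label{thm:main}
    The Veech surfaces are exactly the completely parabolic translation surfaces.
\end{thm}

The proof in \cite{Got} uses Galois conjugation to show that the cylinder areas $c_ih_i$ (circumference times height) take finitely many values. It then deduces the lattice property from Wright's cylinder deformations \cite{Wri}, which rest on the orbit closure theorem of Eskin-Mirzakhani-Mohammadi \cite{EskMirMoh}. We consider instead all the \textit{mixed areas} $c_ih_j$, where $C_i$ and $C_j$ are parallel cylinders, possibly equal. A single identity shows that these also take finitely many values, and from this the lattice property can be seen directly.

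Apart from the facts recalled above from \cite{Vee}, we quote only the Perron-Frobenius theorem and Masur's theorem on closed geodesics \cite{Mas}. The latter says that every translation surface has a cylinder whose circumference is bounded in terms of the area and cone angles of the surface; see \cite[Theorem 1.2]{Vor2} for an elementary proof. Let $V \subset \R^2$ be the $\Gamma$-invariant set of holonomy vectors of core curves of cylinders on $x$, with both orientations. Applied to the surfaces $gx$, Masur's theorem gives a constant $L$ such that
\begin{equation}\label{eq:masur}
    \text{for every } g \in G \text{ there is } w \in V \text{ with } |gw| \le L.
\end{equation}

Throughout, $\Sigma$ is the set of cone points and marked points, taken to be nonempty (mark a point if $x$ is a torus), and cylinders are maximal in $x \setminus \Sigma$. We use two simple observations. First, $c_ih_j = |v \wedge u|$, where $v$ is the holonomy of a core curve of $C_i$ and $u$ is that of a saddle connection in $C_j$ joining its two boundary components. Second, if $x$ splits into cylinders both horizontally and vertically, then the horizontal and vertical saddle connections cut it into rectangles, glued edge to edge, with $\Sigma$ among the corners. The side lengths of a rectangle are the heights of the two cylinders containing it.

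\begin{lemma}\label{lemma:criterion}
    If $x$ is completely parabolic and its set $F$ of mixed areas is finite, then $x$ is Veech.
\end{lemma}
\begin{proof}
    We first show that $V$ consists of finitely many $\Gamma$-orbits. Put $\kappa = \max F/\min F$, so that parallel cylinders satisfy $c_i/c_j = (c_ih_i)/(c_jh_i) \le \kappa$. Given $v \in V$, choose $g \in G$ with $|gv| = 2\kappa L$, and take $w$ as in \eqref{eq:masur}. Since $|gv|/|gw| > \kappa$, the vectors $v$ and $w$ are not parallel. After changing the sign of $w$ if necessary, $d = v \wedge w = gv \wedge gw$ satisfies $0 < d \le 2\kappa L^2$.

    The linear map $f(u) = (u \wedge w,\, v \wedge u)$ sends $v$ to $(d,0)$ and $w$ to $(0,d)$, and has determinant $d$. So $fx$ splits into horizontal cylinders and into vertical cylinders, and by the first observation their heights lie in $F$. Hence $fx$ is glued from rectangles with side lengths in $F$. Its area is $d \cdot \Area(x)$, so the number of rectangles is bounded independently of $v$. There are finitely many ways to choose these rectangles, glue them, and mark corners, so only finitely many surfaces $fx$ occur. If $v$ and $v'$ give the same surface $fx = f'x$, then $d = d'$ by comparing areas, and so $f^{-1}f'$ lies in $\Gamma$ and sends $v'$ to $v$. Thus $V/\Gamma$ is finite.

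    By \eqref{eq:masur}, the sets $B_v = \{g \in G : |gv| \le L\}$ with $v \in V$ cover $G$. Since $B_{\gamma v} = B_v\gamma^{-1}$, the images of finitely many of them cover $G/\Gamma$. It remains to see that each image has finite volume; geometrically, it is a horoball modulo a group containing a parabolic. Let $U \cong \R$ be the stabilizer of $v$ in $G$. The direction of $v$ is parabolic, so $U/(U \cap \Gamma)$ is compact. The map $g \mapsto gv$ identifies $G/U$, with its invariant measure, with $\R^2 \setminus \{0\}$ with Lebesgue measure. Therefore $B_v/(U \cap \Gamma)$ has volume $\pi L^2 \vol(U/(U \cap \Gamma)) < \infty$.
\end{proof}

The next lemma is a known consequence of Thurston's construction \cite{Thu}; see Hubert-Lanneau \cite{HubLan} and McMullen \cite{McM}. We include the short proof.

\begin{lemma}\label{lemma:field}
    If $x$ is completely parabolic, then there are $g \in \GL_2^+(\R)$ and a totally real number field $\kay$ such that the area and all mixed areas of $gx$ lie in the ring of integers $\Oc_\kay$.
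\end{lemma}
\begin{proof}
    There are cylinders in at least two directions: otherwise $V$ would be a finite subset of a line, and stretching that line would contradict \eqref{eq:masur}. Make two such directions horizontal and vertical. Let $y$ and $z$ be the vectors of heights of the horizontal and vertical cylinders, and let $E_{ab}$ count the rectangles shared by the $a$th horizontal and the $b$th vertical cylinder. The vectors of circumferences are $Ez$ and $E^{\top}y$. Both directions are parabolic, so
    \begin{equation*}
        y = \alpha PEz, \qquad z = \beta QE^{\top}y,
    \end{equation*}
    where $\alpha,\beta > 0$ and $P,Q$ are diagonal matrices with positive rational diagonal entries. Thus $y$ is a positive eigenvector of the rational matrix $T = PEQE^{\top}$, with eigenvalue $\lambda = (\alpha\beta)^{-1}$. Since $P^{-1/2}TP^{1/2}$ is symmetric, all eigenvalues of $T$ are real, and so $\kay = \Q(\lambda)$ is totally real.

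    The matrix $T$ is nonnegative, and it is irreducible because $x$ is connected. By Perron-Frobenius, $\ker(T - \lambda)$ is a line, and this line is defined over $\kay$. Hence $y$ is a multiple of a vector with entries in $\Oc_\kay$, and then so is $z = \beta QE^{\top}y$. After rescaling the two axes, all rectangles have side lengths in $\Oc_\kay$, so the total area lies in $\Oc_\kay$. Core curves and saddle connections are homotopic to paths along edges of rectangles, so their holonomies lie in $\Oc_\kay^2$. Every mixed area $|v \wedge u|$ therefore lies in $\Oc_\kay$.
\end{proof}

For $t \in \kay$, write $\|t\| = \max_\sigma |\sigma(t)|$, the maximum being over the embeddings $\sigma \colon \kay \to \R$. A nonzero $t \in \Oc_\kay$ has $\|t\| \ge 1$, since the product of its conjugates is a nonzero integer. Only finitely many $t \in \Oc_\kay$ have $\|t\|$ below a given bound, since their minimal polynomials have bounded degree and bounded integer coefficients.

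\begin{proof}[Proof of Theorem \ref{thm:main}]
    Veech surfaces are completely parabolic by Veech's theorem quoted above. Conversely, let $x$ be completely parabolic. Both properties are $\GL_2^+(\R)$-invariant, so by Lemma \ref{lemma:field} we may assume that $A = \Area(x)$ and all mixed areas lie in $\Oc_\kay$.

    Fix a cylinder direction, and let $a_{ij} = c_ih_j$ be its mixed areas. The number $q_{ij} = a_{ji}/a_{ij}$ is the ratio of the moduli $h_i/c_i$ and $h_j/c_j$, so it is a positive rational. Since $A = \sum_j a_{jj}$ and $a_{ii}a_{jj} = a_{ij}a_{ji}$, we have for each $i$
    \begin{equation*}
        A\,a_{ii} = \sum_j q_{ij}\,a_{ij}^2.
    \end{equation*}
    Apply an embedding $\sigma$. All terms on the right remain nonnegative, and the term $j = i$ is $\sigma(a_{ii})^2$, so $|\sigma(a_{ii})| \le |\sigma(A)|$. The left side, and hence each term on the right, is then at most $\sigma(A)^2$. Since $\|a_{ji}\| \ge 1$, we obtain
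    \begin{equation*}
        \|a_{ij}\| \le \|a_{ij}\|\,\|a_{ji}\| = q_{ij}\|a_{ij}\|^2 \le \|A\|^2.
    \end{equation*}
    This bound does not depend on the direction. So $x$ has finitely many mixed areas, and it is Veech by Lemma \ref{lemma:criterion}.
\end{proof}

\textbf{Acknowledgments:} The idea of applying the real embeddings of $\kay$ to the total area of a parabolic decomposition is due to Gottlieb Fenves \cite{Got}, who used it to bound the $a_{ii}$. The counting of rectangles in Lemma \ref{lemma:criterion} is modeled on the proof by Smillie-Weiss \cite{SmiWei} that surfaces with no small triangles are Veech. The products $c_ih_j$ and the relation $a_{ij}a_{ji} = a_{ii}a_{jj}$ appear in Vorobets's bound on ratios of moduli for such surfaces (\cite{Vor}; see \cite[\S 3]{SmiWei}). The contribution of this note is the bound on all the $a_{ij}$ from complete parabolicity alone, and its use with \eqref{eq:masur} in place of orbit closures.

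\end{document}
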